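# A short proof of the Kuwata–Masuda–Zeng theorem on torsion in torus orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuwata, Masuda and Zeng found a necessary condition for the cohomology of a torus orbifold to have no $p$-torsion. They proved it sufficient when the orbit space has the face poset of a suspended simplex, a simplex or a prism. We give a short proof of both statements. Their determinant calculations and case analysis are replaced by one induction, whose only algebraic step is to extend a nonzero vector of $\mathbb F_p^n$ to a basis. We also show that orientability, which they use tacitly for the necessary condition, cannot be dropped.

## 1. The theorem

Let $Q$ be a compact connected nice manifold with corners of dimension $n\ge1$, with facets $Q_1,\dots,Q_m$. Its *faces* are $Q$ and the components of the nonempty intersections of facets. Let $T$ be an $n$-dimensional torus and $N=\operatorname{Hom}(S^1,T)=H_1(T;\mathbb Z)$.

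A *characteristic function* $v$ assigns a primitive vector $v_i\in N$ to each $Q_i$, so that facets with a common point receive linearly independent vectors. For a face $F$, let $T_F$ be the subtorus generated by the circles $v_i(S^1)$ with $Q_i\supset F$, and let $N_F=\operatorname{Hom}(S^1,T_F)$. The space
$$X=X(Q,v)=(Q\times T)/\!\sim$$
is obtained by dividing $T$ by $T_F$ over each point of the relative interior $F^\circ$. Write $X_A$ for the part of $X$ over $A\subset Q$.

Each face $F$ inherits a characteristic function with values in $N/N_F$. A facet of $F$ cut out by $Q_j$ receives the primitive vector in the direction of the image of $v_j$. The space built from these data is $X_F$. Let $\mu(F)$ be the index in $N/N_F$ of the subgroup generated by the inherited vectors.

Let $\lozenge^n$ denote the suspension of the simplex $\Delta^{n-1}$.

**Theorem** (Kuwata–Masuda–Zeng [KMZ]). *Let $p$ be a prime, and suppose that every face of $Q$ is $\mathbb F_p$-acyclic.*

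**(a)** *If $Q$ is orientable and $H^*(X;\mathbb Z)$ has no $p$-torsion, then $\mu(F)$ is finite and prime to $p$ for every face $F$.*

**(b)** *Suppose that $Q$ has the face poset of $\lozenge^n$, $\Delta^n$ or $\Delta^{n-1}\times[-1,1]$. If every $\mu(F)$ is finite and prime to $p$, then $H^{\mathrm{odd}}(X;\mathbb F_p)=0$ and $H^*(X;\mathbb Z)$ has no $p$-torsion.*

Compactness is a standing assumption in [KMZ]. Orientability is not stated there, but it is used: their Lemma 2.1 applies integral Poincaré–Lefschetz duality, and their Proposition 2.2 asserts that $H^{2n}(X;\mathbb Z)\cong\mathbb Z$. It is automatic for $p=2$. The appendix shows that (a) is false without it, so stating it loses nothing.

### Previous work

To my knowledge, [KMZ] contains the only previous proof of the whole theorem, and of the prism case.

Their proof of (b) occupies Sections 6 and 7 of that paper. It derives divisibility relations among minors from the theorem on elementary divisors. It then collapses faces and runs separate inductions for the simplex and the prism. The prism needs three further determinant claims, and a division into cases according to whether the side vectors have zero determinant.

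Their proof of (a) combines Smith theory with a computation of $H^{2n-1}(X)$. That computation removes a neighbourhood of the singular set and applies Lefschetz duality and a Mayer–Vietoris sequence.

Decompositions into finite quotients of cells go back to Kawasaki [Ka] and Poddar–Sarkar [PS]. Bahri, Notbohm, Sarkar and Song [BSS1, BNSS] showed that there is no $p$-torsion if one can find such a decomposition with even-dimensional cells and groups of order prime to $p$. This recovers the cases of polygons and weighted projective spaces [BSS2, Section 3].

### What is new

1. We obtain (b) by finding such a decomposition directly. The right object for the induction is the *half-open prism* $\Delta^{n-1}\times[0,\infty)$. A simplex is a half-open prism plus a point, and a prism is a half-open prism plus a simplex. Linear algebra modulo $p$ then replaces all the calculations with minors, and no face is collapsed.

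2. For (a) we keep the idea of passing to faces by Smith theory, but a single exact sequence replaces the computation of $H^{2n-1}$. We also fill in a step. In [KMZ], the vanishing of $H^{\mathrm{odd}}(X;\mathbb F_p)$ is deduced from the absence of $p$-torsion by universal coefficients. This requires $H^{\mathrm{odd}}(X;\mathbb Q)=0$, which we prove using the map $t\mapsto t^2$.

3. The appendix gives a non-orientable counterexample to (a). It is not used in the proof.

No result of [KMZ], [BSS1], [BSS2] or [BNSS] is assumed.

## 2. Conventions and standard tools

**Reduction modulo $p$.** Call a face $F$ *good* if its characteristic vectors span $(N/N_F)\otimes\mathbb F_p$. This says exactly that $\mu(F)$ is finite and prime to $p$. Both this notion and the construction of $X$ make sense for noncompact $Q$.

Put $V=N/pN$. The class $\bar v_i\in V$ of $v_i$ is nonzero, because $v_i$ is primitive. The definition of the inherited vectors gives the following rule.

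> **(R)** If $Q_j$ meets $Q_i$ and $j\ne i$, then the image of $\bar v_j$ in $V/\langle\bar v_i\rangle$ is a scalar multiple, possibly zero, of the corresponding characteristic vector of $Q_i$ reduced modulo $p$.

**Local model.** Over the orthant $[0,\infty)^n$, polar coordinates give
$$X([0,\infty)^n,v)=\mathbb C^n/\Gamma,\qquad |\Gamma|=|\det(v_1,\dots,v_n)|. \tag{1}$$
Here $\Gamma$ is the kernel of the covering $(S^1)^n\to T$, $(z_i)\mapsto\prod v_i(z_i)$. In the same way, every $X$ is locally $(\mathbb C^r/\Gamma)\times\mathbb R^{2n-2r}$ with $\Gamma\subset(S^1)^r$ finite. So $X$ is a locally contractible rational homology manifold.

**Cohomology.** We use Čech cohomology, with compact supports for noncompact spaces. For the compact spaces $X_F$ it agrees with singular cohomology and is finitely generated. For $Z$ closed in a locally compact Hausdorff space $Y$ there is an exact sequence
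$$\cdots\to H_c^r(Y\setminus Z)\to H_c^r(Y)\to H_c^r(Z)\to H_c^{r+1}(Y\setminus Z)\to\cdots. \tag{2}$$
Call $Y$ *even* if $H_c^{\mathrm{odd}}(Y;\mathbb F_p)=0$. By (2), if $Z$ and $Y\setminus Z$ are even, then so is $Y$.

Beyond elementary algebraic topology, we use three textbook facts.

- **Transfer** [Br1, III.7]. If a finite group $\Gamma$ of order prime to $p$ acts on a compact Hausdorff space $Y$, then $H^*(Y/\Gamma;\mathbb F_p)$ injects into $H^*(Y;\mathbb F_p)$.
- **The Smith–Floyd inequality** [Br1, III.7]. If a homeomorphism $g$ of a compact Hausdorff space $Y$ has $p$-power order, then $\dim H^*(Y^g;\mathbb F_p)\le\dim H^*(Y;\mathbb F_p)$. (This follows from the case of order $p$ by iteration.)
- **Poincaré duality** [Br2, Chapter V]. If $Y$ is a compact connected rational homology $k$-manifold with $H^k(Y;\mathbb Q)=\mathbb Q$, then the cup product pairs $H^r(Y;\mathbb Q)$ and $H^{k-r}(Y;\mathbb Q)$ perfectly.

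## 3. Sufficiency

**Lemma 1.** *Let $C$ be an orthant $[0,\infty)^n$ or a half-open prism $\Delta^{n-1}\times[0,\infty)$, with characteristic function $v$. If $C$ is good, then $X(C,v)$ is even.*

*Proof.* For a good orthant, the group $\Gamma$ in (1) has order prime to $p$. Apply the transfer to $S^{2n}=\mathbb C^n\cup\{\infty\}$.

For the half-open prism we use induction on $n$. When $n=1$ it is an orthant, and it is automatically good because its one vector is primitive.

Let $n\ge2$, and call the base $C_0$ and the sides $C_1,\dots,C_n$. Since $\bar v_0\neq0$, the spanning family $\bar v_0,\dots,\bar v_n$ contains a basis of $V$ that includes $\bar v_0$. Let $i\ge1$ be the omitted index. A simplex with one facet removed is an orthant, so $C\setminus C_i$ is a good orthant.

The side $C_i$ is a half-open prism of dimension $n-1$, and it is good too. This is automatic for $n=2$. For $n\ge3$ it follows from (R), since $C_i$ meets every other facet. So the parts over $C\setminus C_i$ and over $C_i$ are both even, and (2) finishes the proof. ∎

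The next lemma is a standard comparison argument; compare [MP] and the treatment of $\lozenge^n$ in [KMZ].

**Lemma 2.** *Let $P$ be one of the three models in (b). Suppose that $Q$ has $\mathbb F_p$-acyclic faces, and that $F\mapsto F'$ is an isomorphism from its face poset to that of $P$. Give $P$ the corresponding characteristic vectors and put $X'=X(P,v)$. Then $H^*(X;\mathbb F_p)\cong H^*(X';\mathbb F_p)$.*

*Proof.* The faces of $P$ are discs. Extending over one face at a time by Tietze's theorem, we get a map $f\colon Q\to P$ with $f(F)\subset F'$ for all $F$. Then $f\times\mathrm{id}_T$ descends to a map $X\to X'$.

Call a map an *equivalence* if it induces an isomorphism on $\mathbb F_p$-cohomology. We show that $A\to A'$ and $X_A\to X'_{A'}$ are equivalences for every union of faces $A$, by induction on the number of faces contained in $A$. The empty case is trivial.

Let $F$ be a maximal face of $A$, and put $B=A\setminus F^\circ$. The map $f$ is an equivalence on $\partial F$ by induction and on $F$ by acyclicity. Hence it is one on the pair $(F,\partial F)$. The relative homeomorphisms
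$$(F,\partial F)\to(A,B),\qquad (F,\partial F)\times T/T_F\to(X_A,X_B),$$
and their counterparts for $P$, show that we also have equivalences on $(A,B)$ and $(X_A,X_B)$. The induction hypothesis for $B$ and the five lemma complete the step. ∎

**Proof of (b).** It suffices to show that $X$ is even, since $p$-torsion contributes to $\mathbb F_p$-cohomology in two consecutive degrees. By Lemma 2 we may assume that $Q$ is the model itself. If $n=1$, then $X=S^2$, so let $n\ge2$.

*Suspension and simplex.* Removing a vertex from $\lozenge^n$ leaves an orthant. Removing a vertex from $\Delta^n$ leaves a half-open prism. In both cases the characteristic vectors are unchanged. So $X$ minus a point is even by Lemma 1, and $X$ is even by (2).

*Prism.* Call the sides $Q_1,\dots,Q_n$ and the ends $Q_\pm$. Put $W=\langle\bar v_1,\dots,\bar v_n\rangle\subset V$. We claim that
$$W+\langle\bar v_\varepsilon\rangle=V\quad\text{for some sign }\varepsilon .$$
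If $\bar v_+\in W$, then $\varepsilon=-$ works because $Q$ is good. If $\bar v_+\notin W$, then $\bar v_1,\dots,\bar v_n$ all remain nonzero in $V/\langle\bar v_+\rangle$. By (R), their images are nonzero multiples of the characteristic vectors of $Q_+$. Hence $\varepsilon=+$ works because $Q_+$ is good.

Thus $Q\setminus Q_{-\varepsilon}$ is a good half-open prism, and $Q_{-\varepsilon}$ is a good simplex. The parts of $X$ over both are even, so $X$ is even. ∎

As in [KMZ], only $\mu(Q)$ and, for the prism, $\mu(Q_\pm)$ were used.

## 4. Necessity

Assume the hypotheses of (a). The space $X$ is the disjoint union of the strata $O_F=F^\circ\times T/T_F$. Every face is orientable, because $Q$ is. Every face is $\mathbb F_p$-acyclic with finitely generated homology, and hence $\mathbb Q$-acyclic.

So for $k=\mathbb F_p$ or $\mathbb Q$, the cohomology $H_c^*(F^\circ;k)$ is one copy of $k$ in degree $d=\dim F$. Therefore
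$$H_c^{d+j}(O_F;k)\cong H^j(T/T_F;k),\qquad\text{which vanishes unless }0\le j\le d. \tag{3}$$
Each of the three steps below rests on (2) and (3).

**Step 1: $X$ is even.** Since there is no $p$-torsion, the Betti numbers over $\mathbb F_p$ and $\mathbb Q$ agree. So it suffices to show that $H^{\mathrm{odd}}(X;\mathbb Q)=0$. We use the familiar purity argument, with a power map in place of Frobenius, as in [To, We].

The map $\psi[x,t]=[x,t^2]$ preserves each stratum and acts on (3) as multiplication by $2^j$. Add the strata one at a time and apply (2). It follows that every eigenvalue of $\psi^*$ on $H^r(X;\mathbb Q)$ has the form $2^j$ with $j$ an integer and $j\le r/2$. It also follows that $H^{2n}(X;\mathbb Q)=H_c^{2n}(O_Q;\mathbb Q)=\mathbb Q$, on which $\psi^*$ acts as $2^n$.

By Poincaré duality, an eigenvalue $2^j$ on $H^r$ gives an eigenvalue $2^{n-j}$ on $H^{2n-r}$. Then $j\le r/2$ and $n-j\le n-r/2$, so $r=2j$. Hence $H^r(X;\mathbb Q)=0$ for odd $r$.

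**Step 2: every $X_F$ is even.** Elements of $p$-power order are dense in $T_F$. Choose such an element $g$ lying in none of the finitely many *proper* subgroups of $T_F$ of the form $T_F\cap T_G$, where $G$ is a face. Then the fixed set $X^g$ is the union of those $X_G$ with $T_G\supset T_F$.

By (3), only the strata over vertices contribute to the Euler characteristic, and these all lie in $X^g$. The Smith–Floyd inequality and Step 1 give
$$\dim H^*(X^g;\mathbb F_p)\le\dim H^*(X;\mathbb F_p)=\chi(X)=\chi(X^g).$$
So $X^g$ is even.

Suppose that $T_G\supset T_F$ and that $G$ meets $F$. The vectors of the facets through a common point are linearly independent. So every facet containing $F$ contains $G$, and since $G$ is connected, $G\subset F$. Thus $X_F$ is a connected component of $X^g$, and it is even.

**Step 3: if $X_F$ is even, then $F$ is good.** Vertices are trivially good. Any other face satisfies the same assumptions of orientability and acyclicity as $Q$, so we may take $F=Q$. Use coefficients in $\mathbb F_p$.

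Let $A=Q^\circ\cup\bigcup_iQ_i^\circ$. By (3), the closed set $X\setminus X_A$ has no cohomology above degree $2n-4$. Hence $H_c^{2n-1}(X_A)=H^{2n-1}(X)=0$, and by (2) the connecting map
$$\bigoplus_i H_c^{2n-2}(O_{Q_i})\longrightarrow H_c^{2n-1}(O_Q)\cong H^{n-1}(T)\cong H_1(T)=V$$
is onto.

By naturality for the proper map $A\times T\to X_A$, its $i$-th component is, up to sign, the tensor product of the connecting map $H_c^{n-1}(Q_i^\circ)\to H_c^n(Q^\circ)$ with the pullback
$$H^{n-1}\bigl(T/v_i(S^1)\bigr)\to H^{n-1}(T).$$
The pullback of the top class is Poincaré dual to the fibre $v_i(S^1)$. So the $i$-th summand lands in $\langle\bar v_i\rangle$, and the $\bar v_i$ span $V$.

This proves (a) and completes the proof of the Theorem. ∎

## Appendix. Orientability is needed in (a)

**Proposition.** *For all sufficiently large primes $p$, there are a compact non-orientable $Q$ of dimension $3$ with $\mathbb F_p$-acyclic faces and a characteristic function such that $H^*(X;\mathbb Z)$ has no $p$-torsion, although $\mu(Q)$ is finite and divisible by $p$.*

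*Proof.* Take $Q=\mathbb{RP}^2\times[0,1]$, with each boundary component divided into the polygons dual to a triangulation. All faces are $\mathbb F_p$-acyclic for odd $p$. For an integer $c\ge1$, put
$$v_i=(1,\,ci,\,ci^2),\qquad 1\le i\le m .$$
These vectors are primitive, and any three are linearly independent. The index $\mu(Q)$ is finite and divisible by $c^2$. Call the resulting space $X(c)$, and let $Y_0,Y_1$ be its parts over the two boundary components.

Let $S=1\times S^1\times S^1\subset T$. Then $T=v_i(S^1)\times S$ for every $i$. So for a face $F\subset Q_i$ we have $T/T_F=S/(S\cap T_F)$, and $S\cap T_F$ is the subtorus generated by the directions $v_j-v_i$ with $Q_j\supset F$. This subtorus does not depend on $c$. Hence $Y_0$ and $Y_1$, viewed as quotients of $\mathbb{RP}^2\times S$, do not depend on $c$.

The space $X(c)$ is the double mapping cylinder of $Y_0\leftarrow\mathbb{RP}^2\times T\to Y_1$. Let $k=\mathbb Q$ or $\mathbb F_p$ with $p$ odd. Every inclusion $\{x\}\times T\subset\mathbb{RP}^2\times T$ induces an isomorphism on $k$-cohomology. The map to $Y_e$ is constant on $\{x\}\times T$ when $x$ is a vertex of the $e$-th boundary component. So both maps vanish on reduced cohomology, and the Mayer–Vietoris sequence gives
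$$\widetilde H^r(X(c);k)\cong\widetilde H^r(Y_0;k)\oplus\widetilde H^r(Y_1;k)\oplus\widetilde H^{r-1}(T;k).$$
The right side does not depend on $c$.

For all large $p$, the Betti numbers of $X(1)$ over $\mathbb Q$ and $\mathbb F_p$ agree. The same then holds for $X(p)$, so $X(p)$ has no $p$-torsion. But its index $\mu(Q)$ is divisible by $p^2$. ∎
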